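# Quantum MDS codes of distance $q^2/(p+1)$ and large MDS hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Ezerman and Ling obtained optimal entanglement-assisted and subsystem codes from Reed–Solomon codes over $\mathbb F_{q^2}$ of dimension at most $q$ whose Hermitian hulls are MDS. They asked for optimal $q$-ary quantum codes of distance greater than $q+1$. We construct such codes for every non-prime $q=p^e$, with no entanglement assistance and with distance up to $(q^2-1)/(p+1)+2$. The method replaces the Hermitian form by an alternating form built from the $p$-th power map. We prove that this distance is the largest obtainable from Reed–Solomon stabilizers, and we treat all lengths up to $q^2+1$. For all odd $q$, including primes, a second construction gives $[[(q+1)^2/2,\,(q-1)^2/2,\,q+1]]_q$ codes.

## 1. Introduction

Throughout, $q=p^e$ with $p$ prime, $K=\mathbb F_{q^2}$, and $\operatorname{Tr}$ is the trace from $K$ to $\mathbb F_p$. A quantum MDS code is a code with parameters $[[n,n-2k,k+1]]_q$.

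### Previous results

Luo, Ezerman and Ling [1, Theorems 16–20] construct $[n,k]$ generalized Reed–Solomon (GRS) codes over $K$ whose Hermitian hulls are $[n,k-1]$ MDS codes. They cover four families of lengths, always with $k\le q$. Their propagation rules then yield optimal quantum codes. These include entanglement-assisted codes $[[n,n-2k+1,k+1;1]]_q$ and subsystem codes of distance at most $q$. Their third open problem asks for optimal codes of distance greater than $q+1$.

The best related results known to me are the following.

* Further MDS Hermitian hulls are constructed in [2]. Ball [3] proved that a Hermitian self-orthogonal GRS code has dimension at most $q$. Thus no Hermitian hull that is a GRS code has larger dimension.
* Quantum MDS codes of distance $q+1$ exist at length $q^2+1$ (see [3, 5]). This is the only length at which Hermitian self-orthogonal GRS codes reach that distance [4]. In 2026, Hontarenko and Życzkowski [6] reached distance $q+1$ at length $2q$ for odd $q$.
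* Only finitely many quantum MDS codes of distance greater than $q+1$ have been reported. They have $q\le7$ and distance at most $10$ (see [3, 7]).
* With one entangled pair, optimal codes of distance up to $2q$ are known [8].
* Huber and Grassl [9] proved that every quantum MDS code of distance $d\ge3$ has $n\le q^2+d-2$. Since $n\ge 2d-2$, this gives $d\le q^2$.

### New results

A *local symplectic form* on $K^n$ is a form
$$B(u,v)=\sum_i B_i(u_i,v_i),$$
where each $B_i:K\times K\to\mathbb F_p$ is $\mathbb F_p$-bilinear, alternating and nondegenerate. The *hull* of a code $C$ is $C\cap C^{\perp_B}$.

For example, take $B_i(u,v)=\operatorname{Tr}(\theta uv^q)$ with $\theta^q=-\theta\ne0$. The hull of a $K$-linear code is then its Hermitian hull, so this setting contains that of [1].

For $Z\subseteq K\cup\{\infty\}$ and $1\le k\le|Z|$, let
$$\mathrm{RS}_k(Z)=\{(f(z))_{z\in Z}: f\in K[X],\ \deg f<k\},$$
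where $f(\infty)$ is the coefficient of $X^{k-1}$. Call $(n,k)$ **admissible** if some $\mathrm{RS}_k(Z)$ with $|Z|=n$ is self-orthogonal for some local symplectic form. Column multipliers can be absorbed into the $B_i$, so this definition covers all GRS codes. Put
$$k_0=\frac{q^2-1}{p+1}+1 .$$

**Theorem 1.** Let $k\ge 1$.

**(a)** The pair $(q^2+1,k)$ is admissible for every $k\le k_0$, except possibly for $k=k_0-1$ when $p=2$.

**(b)** Let $2\le n\le q^2$ and $s=q\lceil n/q\rceil-n$, so that $0\le s<q$. The pair $(n,k)$ is admissible whenever
$$(p+1)(k-1)\le n-2-\Delta,$$
where $\Delta$ is taken from any applicable row of this table.

| Case | $\Delta$ |
|---|---|
| $n$ is a power of $p$, or $n-1$ divides $q^2-1$ | $0$ |
| $p$ odd | $s$ |
| $p=2$, $e$ odd | $2s$ |
| $p=2$, $e$ even | $12n/e+1$ |

**(c)** Conversely, if $(n,k)$ is admissible and $k\ge q$, then $(p+1)(k-1)\le n-2$.

**Corollary 2.** Let $(N,k)$ be admissible, let $0\le c\le k$, and put $n=N-c$. Then there exist:

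1. a pure $[[N,N-2k,k+1]]_q$ stabilizer code;
2. an $[n,k]$ MDS code over $K$ whose hull is an $[n,k-c]$ MDS code;
3. an entanglement-assisted $[[n,n-2k+c,k+1;c]]_q$ code, provided $n>2k$;
4. a subsystem $[[N,N-2k-\rho,\rho,k+1]]_q$ code for each $0\le\rho<N-2k$.

All these quantum codes meet the Singleton-type bounds used in [1] to define optimality.

In particular, the largest distance $d_{\max}(q)$ of any $q$-ary quantum MDS code satisfies
$$\frac{q^2-1}{p+1}+2\ \le\ d_{\max}(q)\ \le\ q^2 .$$
Hence $d_{\max}(q)=\Theta(q^2)$ in each fixed characteristic. The previous general lower bound was $q+1$, and the new bound is larger for every $e\ge2$.

| $q$ | Largest distance at length $q^2+1$ from Hermitian GRS codes | Theorem 1 |
|---|---|---|
| 4 | $[[17,9,5]]$ | $[[17,5,7]]$ |
| 8 | $[[65,49,9]]$ | $[[65,21,23]]$ |
| 9 | $[[82,64,10]]$ | $[[82,40,22]]$ |
| 16 | $[[257,225,17]]$ | $[[257,85,87]]$ |
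| 27 | $[[730,676,28]]$ | $[[730,364,184]]$ |

For a direct comparison with [1], take $N=q^2+1$ and $k=k_0$, and puncture at $\infty$. The hull of $\mathrm{RS}_{k_0}(K)$ is then $\mathrm{RS}_{k_0-1}(K)$. Theorem 17 of [1] is the Hermitian version of this statement, with $q$ in place of $k_0$. The resulting code with one entangled pair has distance $k_0+1$, which exceeds $2q$ for every non-prime $q>4$.

For prime $q$ we have $k_0=q$, so Theorem 1 does not raise the largest distance. The next result gives a new family for odd primes too, and it uses the Hermitian form itself.

**Theorem 3.** Let $q$ be odd and $N=(q+1)^2/2$. There is a Hermitian self-orthogonal $[N,q]$ MDS code over $K$. The conclusions of Corollary 2 hold for $(N,q)$, with Hermitian hulls. In particular, there is a quantum MDS code
$$[[(q+1)^2/2,\ (q-1)^2/2,\ q+1]]_q .$$

This gives a $q$-dimensional MDS code of length $(q+1)^2/2-1$ whose Hermitian hull is a $(q-1)$-dimensional MDS code. The framework of [1] gives such a code only at length $q^2$.

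### Credit for the ingredients

The product $\sum u_iv_i^p$ is one of the Galois inner products of Fan and Zhang [13]. GRS codes of large dimension that are self-orthogonal for such products have been studied in [14, 15, 16], and the interpolation identities in Section 3 are standard in that literature. The root-free multiplier in the proof of (a) follows [3]. In characteristic two, Lemma 5 below is the classical criterion for the Gold function $\operatorname{Tr}(ax^3)$ to be bent.

The new step in Theorem 1 is to use the form of Lemma 5 as the commutation form of a single $q$-level system. This turns Galois self-orthogonal codes over $\mathbb F_{q^2}$ into $q$-ary stabilizer codes.

## 2. From local symplectic forms to quantum codes

The standard symplectic form on $\mathbb F_q^2$ is
$$((a,b),(a',b'))\mapsto\operatorname{tr}_{\mathbb F_q/\mathbb F_p}(ba'-b'a).$$
Extend it coordinatewise to $(\mathbb F_q^2)^N$, where weight counts nonzero pairs. We use three published results.

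* **Stabilizer codes** [10]. An additive code $C\subseteq C^\perp$ of size $q^{2k}$ gives an $[[N,N-2k,d]]_q$ stabilizer code. Here $d=\operatorname{wt}(C^\perp\setminus C)$, or $d=\operatorname{wt}(C^\perp)$ if $N=2k$. The code is pure if $d=\operatorname{wt}(C^\perp)$.
* **Entanglement assistance** [11]. A pure $[[N,\kappa,d]]_q$ code gives an $[[N-c,\kappa,\ge d;c]]_q$ code for each $c<d$. Every $[[n,\kappa,\delta;c]]_q$ code satisfies $\kappa\le c+\max\{0,n-2\delta+2\}$.
* **Subsystem codes** [12]. Let $D$ be additive and $C=D\cap D^\perp$, with $|C|=q^{2k}$, $|D|=q^{2k+2\rho}$ and $2k+\rho<N$. Then there is an $[[N,N-2k-\rho,\rho,\operatorname{wt}(C^\perp\setminus D)]]_q$ subsystem code.

None of these requires linearity over $\mathbb F_q$.

**Proposition 4.** Let $C$ be an $[N,k]$ MDS code over $K$ that is self-orthogonal for a local symplectic form $B$. Then the four conclusions of Corollary 2 hold.

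*Proof.* Any two nondegenerate alternating forms on $\mathbb F_p$-spaces of dimension $2e$ are isometric, since both have symplectic bases. For each $i$, choose an isometry from $(K,B_i)$ to $\mathbb F_q^2$ with its standard form. Together these maps preserve additivity, orthogonality and weight. We may therefore apply the three results above directly in $(K^N,B)$.

We have $|C^\perp|=q^{2(N-k)}$, so $N\ge2k$. The code $C$ projects onto any $k$ coordinates, and each $B_i$ is nondegenerate. Hence $C^\perp$ has no nonzero word of weight at most $k$.

It follows that $C^\perp$ projects bijectively onto the first $N-k$ coordinates. The words with exactly one nonzero entry among those coordinates generate $C^\perp$, and each has weight $k+1$. Consequently
$$\operatorname{wt}(C^\perp\setminus D)=k+1\quad\text{for every proper subgroup }D\subset C^\perp. \tag{1}$$
Taking $D=0$, and also $D=C$ when $N>2k$, proves conclusion 1.

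For conclusion 2, let $S$ be a set of $c$ coordinates. For $u,v\in C$,
$$\sum_{i\notin S}B_i(u_i,v_i)=-\sum_{i\in S}B_i(u_i,v_i).$$
Since $C$ projects onto $K^S$, the right side vanishes for all $v\in C$ exactly when $u$ vanishes on $S$. So the hull of $C$ punctured on $S$ is $C$ shortened on $S$, as in [1, Theorem 5]. These two codes are MDS, of dimensions $k$ and $k-c$.

Conclusion 3 follows from conclusion 1 and [11]. Because $n>2k$, the bound in [11] forces the distance to be exactly $k+1$.

For conclusion 4, choose $C\subseteq D\subsetneq C^\perp$ so that $D/C$ is a nondegenerate subspace of $\mathbb F_p$-dimension $2e\rho$ in the symplectic space $C^\perp/C$. Then $D\cap D^\perp=C$, and (1) gives the distance. ∎

This proves Corollary 2. The forms used for Theorem 1 are the following.

**Lemma 5.** If $a\in K^*$ is not a $(p+1)$-th power, then
$$\omega_a(u,v)=\operatorname{Tr}\big(a(uv^p-u^pv)\big)$$
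is a nondegenerate alternating $\mathbb F_p$-bilinear form on $K$.

*Proof.* The form is clearly bilinear and alternating. Since $\operatorname{Tr}(x)=\operatorname{Tr}(x^p)$,
$$\omega_a(u,v)=\operatorname{Tr}\big((au-a^pu^{p^2})\,v^p\big).$$
A nonzero $u$ in the radical therefore satisfies $a^{p-1}u^{p^2-1}=1$. Raising this to the integer power $(q^2-1)/(p^2-1)$ gives $a^{(q^2-1)/(p+1)}=1$. So $a$ is a $(p+1)$-th power, a contradiction. ∎

**Lemma 6.** Let $C\subseteq K^Z$. Suppose that there are weights $a_z\in K^*$, none a $(p+1)$-th power, such that
$$\sum_{z\in Z}a_zu_zv_z^p=0\quad\text{for all }u,v\in C. \tag{2}$$
Then $C$ is self-orthogonal for the local symplectic form $\sum_z\omega_{a_z}$.

*Proof.* Subtract from (2) the same identity with $u$ and $v$ interchanged, and take the trace. ∎

## 3. Proof of Theorem 1(a) and (b)

Fix a generator $\gamma$ of $K^*$. Put $m=2$ if $p$ is odd and $m=3$ if $p=2$. Then $m$ divides $p+1$, which divides $q^2-1$. An element $\gamma x^m$ with $x\in K^*$ is not an $m$-th power, so it is not a $(p+1)$-th power.

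### Part (a)

Let $t=(p+1)(k_0-k)/m$. This nonnegative integer equals $1$ only in the excluded case. So there is a monic $h\in K[X]$ of degree $t$ with no root in $K$: take $h=1$ if $t=0$, and take $h$ irreducible otherwise.

For $\deg f,\deg g<k$, the polynomial $h^mfg^p$ has degree at most $(p+1)(k_0-1)=q^2-1$. Its coefficient of $X^{q^2-1}$ is $f(\infty)g(\infty)^p$. The sum $\sum_{z\in K}z^j$ is $0$ for $0\le j<q^2-1$ and is $-1$ for $j=q^2-1$. Hence
$$\sum_{z\in K}h(z)^mf(z)g(z)^p+f(\infty)g(\infty)^p=0.$$
Apply Lemma 6 with $a_z=\gamma h(z)^m$ and $a_\infty=\gamma$. ∎

For example, the stabilizer of the $[[17,5,7]]_4$ code is the $[17,6,12]$ Reed–Solomon code over $\mathbb F_{16}$, with the form $\operatorname{Tr}(\gamma(uv^2+u^2v))$ in every coordinate.

### Part (b)

For $Y\subseteq K$, write $\Pi_Y=\prod_{y\in Y}(X-y)$. Comparing coefficients of $X^{|Y|-1}$ in Lagrange's interpolation formula gives
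$$\sum_{z\in Y}\frac{F(z)}{\Pi_Y'(z)}=0\qquad\text{whenever }\deg F\le|Y|-2.$$
Given a nonzero $W\in K[X]$, put
$$Z=\{z\in Y:W(z)\ne0\},\qquad a_z=W(z)/\Pi_Y'(z).$$
Taking $F=Wfg^p$ shows that $\mathrm{RS}_k(Z)$ satisfies (2) provided
$$(p+1)(k-1)\le |Y|-2-\deg W. \tag{3}$$
In each case below we choose $Y$ and $W$ so that $|Z|=n$ and no $a_z$ is a $(p+1)$-th power. The hypothesis of (b) will then imply (3), and Lemma 6 applies.

**Case 1: $n$ is a power of $p$.** Let $Y$ be an additive subgroup of order $n$. Then $\Pi_Y$ is an additive polynomial, so $\Pi_Y'$ is a nonzero constant $\lambda$. Take $W=\gamma\lambda$.

**Case 2: $n-1$ divides $q^2-1$.** Let $Y$ be the set of roots of $X^n-X$. On $Y$, the derivative takes the values $-1$ and $n-1$. Both lie in $\mathbb F_p^*=(\mathbb F_{p^2}^*)^{p+1}$. Take $W=\gamma$.

**Case 3: $p$ is odd, or $p=2$ and $e$ is odd.** Here $m$ divides $q+1$. So every element of $\mathbb F_q^*=(K^*)^{q+1}$ is an $m$-th power in $K$.

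The polynomial $L=X^q+X$ maps $K$ onto $\mathbb F_q$ with fibres of size $q$. Choose $A\subseteq\mathbb F_q$ with $|A|=\lceil n/q\rceil$, and let $Y=L^{-1}(A)$. Then $|Y|=n+s$ and $\Pi_Y=\Pi_A(L)$. For $z\in Y$,
$$\Pi_Y'(z)=\Pi_A'(L(z))\in\mathbb F_q^*.$$
Choose $S\subset Y$ with $|S|=s$, and take $W=\gamma\Pi_S^m$. Then $|Z|=n$ and every $a_z$ lies in $\gamma(K^*)^m$. The right side of (3) is $n-2-(m-1)s$, as required.

**Case 4: $p=2$ and $e$ is even.** Let $v\ge1$ be the least power of $2$ with $ev/2\ge n$. Then $v\le q^2$, and either $v=1$ or $v<4n/e$. Put $b=\lceil n/v\rceil$ and $t=bv-n$. Thus
$$b\le e/2,\qquad b\le q^2/v,\qquad 0\le t\le v-1.$$

Let $V\subseteq K$ be an additive subgroup of order $v$. The additive polynomial $L=\Pi_V$ has constant derivative $\lambda\neq0$, and $|L(K)|=q^2/v$. Choose $A\subseteq L(K)$ with $|A|=b$, and put $Y=L^{-1}(A)$. Then $|Y|=n+t$ and $\Pi_Y'=\lambda\Pi_A'(L)$.

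*Claim.* There is $y\in K\setminus A$ such that
$$w_\beta(y):=\frac{\beta-y}{\lambda\Pi_A'(\beta)}$$
is a non-cube for every $\beta\in A$.

To prove the claim, let $\chi$ be a character of $K^*$ of order $3$, set $\chi(0)=0$, and consider
$$M=\sum_{y\in K}\ \prod_{\beta\in A}\Big(2-\chi(w_\beta(y))-\chi(w_\beta(y))^2\Big).$$
Each factor equals $0$ at a nonzero cube, $3$ at a non-cube, and $2$ at zero.

Expand the product. The constant term contributes $2^bq^2$. Every other term is a multiple of a sum $\sum_y\chi(F(y))$, where $F$ has between $1$ and $b$ distinct roots, each of multiplicity $1$ or $2$. Weil's bound [17, Theorem 5.41] shows that such a sum has absolute value at most $(b-1)q$. The coefficients of these terms have total absolute value less than $4^b$. Since $q\ge4^b$,
$$M\ge 2^bq^2-4^b(b-1)q\ge 4^bq\,(2^b-b+1)\ge16^b.$$
The terms with $y\in A$ contribute at most $b3^b<16^b$. So some $y\notin A$ gives a nonzero product, which proves the claim.

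Now choose $S\subset Y$ with $|S|=t$, and take $W=(L-y)\Pi_S^3$. Then $Z=Y\setminus S$, and $a_z=w_{L(z)}(y)\,\Pi_S(z)^3$ is a non-cube for every $z\in Z$. The right side of (3) is $n-2-(v+2t)$, and
$$v+2t\le3v-2\le 12n/e+1.$$
This completes the proof of (b). ∎

## 4. Proof of Theorem 1(c)

Let $C=\mathrm{RS}_k(Z)$ be self-orthogonal for $B=\sum_zB_z$, where $|Z|=n$ and $k\ge q$.

The maps $(u,v)\mapsto u^{p^i}v^{p^j}$ with $0\le i,j<2e$ are linearly independent over $K$, because they are distinct monomials of degree less than $q^2$ in each variable. By counting dimensions, they form a basis of the $\mathbb F_p$-bilinear maps $K\times K\to K$. Write
$$B_z(u,v)=\sum_{i,j}\mu_z(i,j)\,u^{p^i}v^{p^j},$$
with indices read modulo $2e$. The matrices $\mu_z$ have two properties.

* Since $B_z$ takes values in $\mathbb F_p$, we have $\mu_z(i+1,j+1)=\mu_z(i,j)^p$.
* Each $\mu_z$ is nonzero and skew-symmetric, with zero diagonal. Indeed, the Gram matrix of $B_z$ in an $\mathbb F_p$-basis $(\beta_l)$ is $U\mu_zU^{\mathsf T}$, where $U=(\beta_l^{p^i})_{l,i}$ is the invertible Moore matrix. Congruence preserves alternating matrices.

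So some off-diagonal entry is nonzero. Transposing if necessary and then shifting the indices, we find $j$ with $1\le j\le e$ for which the vector $a=(\mu_z(0,j))_{z\in Z}$ is nonzero. Put $r=p^j$, so that $p\le r\le q\le k$.

For $u,v\in C$ and all $\alpha,\beta\in K$, linearity of $C$ gives
$$0=B(\alpha u,\beta v)=\sum_{i,l}\alpha^{p^i}\beta^{p^l}\sum_z\mu_z(i,l)\,u_z^{p^i}v_z^{p^l}.$$
By linear independence, every inner sum vanishes. In particular,
$$\sum_{z\in Z}a_zf(z)g(z)^r=0\qquad\text{for }\deg f,\deg g<k.$$

Put $D=(r+1)(k-1)$. Since $k\ge r$, the products $fg^r$ include every monomial of degree at most $D$. Also, $f(\infty)g(\infty)^r$ is the coefficient of $X^D$ in $fg^r$. Hence $\sum_za_zF(z)=0$ for every $F$ of degree at most $D$, where $F(\infty)$ now means the coefficient of $X^D$.

If $n\le D+1$, these evaluation vectors fill $K^n$ by interpolation, which forces $a=0$. Therefore
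$$n\ge D+2\ge(p+1)(k-1)+2. \qquad ∎$$

## 5. Proof of Theorem 3

We evaluate functions on a subgroup of index two in an elliptic curve. Using such a subgroup to obtain the MDS property is classical. Step 2 adapts the device, used by Ball and Vilar [4] on the projective line, of adding a relation to its conjugate to cancel half of its support.

Put $\nu=q+1$. By [18, Theorem 4.1], there is an elliptic curve $E/K$ with $\nu^2$ rational points. Its Frobenius has characteristic polynomial $(X+q)^2$ and so equals $[-q]$. Thus
$$\Gamma:=E(K)=E[\nu]\cong(\mathbb Z/\nu)^2.$$

Since $\nu$ is even, $E$ has an equation $y^2=(x-r_1)(x-r_2)(x-r_3)$ with $r_i\in K$. The three elements $\prod_{j\ne i}(r_i-r_j)$ have product $-\prod_{i<j}(r_i-r_j)^2$, which is a square in $K$. So at least one of them is a square. After translating $x$, we may assume
$$E:\ y^2=x(x^2+\alpha x+\beta),\qquad \beta\in(K^*)^2.$$
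Let $O$ be the origin and $T=(0,0)$, so that $\operatorname{div}x=2(T)-2(O)$. Recall that a divisor of degree zero is principal exactly when its points sum to $O$.

Let $\eta=dx/y$. For $P\in\Gamma$, choose a uniformizer $t_P\in K(E)$ with $(dt_P/\eta)(P)=1$. Let $\ell_P(F)$ be the leading coefficient of $F\in K(E)^*$ in $t_P$. It is multiplicative in $F$ and independent of the choice of $t_P$. Translations $\tau_R$ preserve $\eta$, and $[-1]$ negates it, so
$$\ell_P(F\circ\tau_R)=\ell_{P+R}(F),\qquad \ell_P(F\circ[-1])=\pm\ell_{-P}(F).$$

**Step 1: a quadratic character.** Put
$$\Sigma=\sum_{P\in\Gamma}(P),\qquad G_0=\nu(O),\qquad G_1=q(O)+(T).$$
The elements of $\Gamma$ sum to $O$. So for $i=0,1$ there is $F_i\in K(E)$ with $\operatorname{div}F_i=\Sigma-\nu G_i$ and $\ell_O(F_i)=1$. Note that $F_0/F_1$ is a constant multiple of $x^{\nu/2}$.

Define $\varepsilon_i(P)=\ell_P(F_i)^{q-1}$. We show that $\varepsilon_i$ is a homomorphism $\Gamma\to\{\pm1\}$.

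For $R\in\Gamma$, the divisor $G_i-\tau_R^*G_i$ has sum $\nu R=O$, so it equals $\operatorname{div}w$ for some $w\in K(E)$. Comparing divisors gives $F_i\circ\tau_R=\lambda w^\nu F_i$ with $\lambda\in K^*$. Since $\nu(q-1)=q^2-1$, it follows that
$$\varepsilon_i(P+R)=\lambda^{q-1}\varepsilon_i(P).$$
Taking $P=O$ gives $\lambda^{q-1}=\varepsilon_i(R)$, so $\varepsilon_i$ is a homomorphism. The divisor of $F_i$ is invariant under $[-1]$, so $F_i\circ[-1]=\pm F_i$. As $q-1$ is even, $\varepsilon_i(-P)=\varepsilon_i(P)$, and hence $\varepsilon_i^2=1$.

We next choose $i$ so that $\varepsilon_i$ is nontrivial and its kernel contains the sum of the points of $G_i$. If $\varepsilon_0$ is nontrivial, take $i=0$.

Suppose that $\varepsilon_0$ is trivial. The equation of $E$ gives $\ell_O(y)^2=\ell_O(x)^3$ and $\ell_T(y)^2=\beta\,\ell_T(x)$, so $\ell_O(x)$ and $\ell_T(x)$ are squares. Therefore
$$\varepsilon_1(P)=\ell_P(x)^{(q^2-1)/2}\qquad\text{and}\qquad\varepsilon_1(T)=1.$$
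Adjoining $\sqrt x$ gives an unramified double cover of $E$. It is geometrically irreducible because $(T)-(O)$ is not principal, so it has genus one. If $\varepsilon_1$ were trivial, every point of $\Gamma$ would split in this cover. The cover would then have $2\nu^2$ rational points, exceeding the Hasse bound $\nu^2$. So $i=1$ works.

From now on write $F,G,\varepsilon$ for the chosen objects, and put $H=\ker\varepsilon$. Then $|H|=\nu^2/2=N$.

**Step 2: self-orthogonality.** For $g$ in the Riemann–Roch space $\mathcal L(G)$ and $P\in\Gamma$, put
$$g[P]=\big(t_P^{\,v_P(G)}g\big)(P),\qquad a_P=1/\ell_P(F),$$
where $v_P(G)$ is the coefficient of $(P)$ in $G$. For $g,h\in\mathcal L(G)$, the differential $gh^q\eta/F$ has at most simple poles, all in $\Gamma$. Its residue at $P$ is $a_Pg[P]h[P]^q$. By the residue theorem,
$$\sum_{P\in\Gamma}a_P\,g[P]\,h[P]^q=0.$$

Interchange $g$ and $h$, raise to the power $q$, and add the result to this identity. Since $a_P^q=\varepsilon(P)a_P$ and $q$ is odd, we obtain
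$$\sum_{P\in H}a_P\,g[P]\,h[P]^q=0. \tag{4}$$
For $P\in H$ we have $a_P\in\mathbb F_q^*$, so $a_P=b_P^{q+1}$ for some $b_P\in K^*$. Choose $R\in\Gamma\setminus H$ and define
$$C=\{(b_P\,g[P])_{P\in H}: g\in\mathcal L(G-(R))\}.$$
By (4), $C$ is Hermitian self-orthogonal.

**Step 3: the MDS property.** By Riemann–Roch, $\mathcal L(G-(R))$ has dimension $q$. Suppose that a nonzero $g$ in this space has $g[P_j]=0$ at $q$ distinct points $P_j\in H$. Comparing degrees gives
$$\operatorname{div}g=(R)+\sum_j(P_j)-G.$$
The points of $G$ sum to an element of $H$, so $R\in H$, a contradiction.

Thus each nonzero $g$ gives a word with at most $q-1$ zeros, and $C$ is an $[N,q]$ MDS code. Proposition 4, applied with $B_i(u,v)=\operatorname{Tr}(\theta uv^q)$, completes the proof. ∎

## 6. What remains open

Theorem 1(c) concerns Reed–Solomon stabilizers only. For arbitrary quantum MDS codes, a factor of about $p+1$ remains between the two bounds on $d_{\max}(q)$. In particular, this paper does not decide whether $d_{\max}(q)>q+1$ for infinitely many primes $q$.

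For $k\ge q$, parts (b) and (c) match exactly when $\Delta=0$. I do not know whether $\Delta$ can be removed at the other lengths. The estimate for $p=2$ and even $e$ is useful only when $e$ is large.
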